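\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Vector fields vanishing on complete intersections]
{Vector fields vanishing on the intersection of two ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The zeros of a single vector field can determine a projective manifold. Mori
and Sumihiro \cite{MS} showed that projective space is the only one on which a
nonzero vector field vanishes along an ample divisor. Wahl \cite{Wahl} extended
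this to normal varieties, where one obtains cones. In codimension two, Eckl
proved the following

\begin{thm}[{\cite[Theorem 1.2]{Eckl}}]\label{thm:Eckl}
Suppose that two ample effective divisors on a smooth complex projective
threefold $X$ meet scheme-theoretically in a reduced irreducible curve, and that
a nonzero vector field on $X$ vanishes along this curve. Then $X\cong\PP^3$ or
$X$ is the smooth quadric $Q_3$.
\end{thm}

His proof shows that $X$ is a Fano threefold of Picard number one, and then uses
Iskovskikh's classification. A degree estimate removes most families, and
cubics, quartics and four families of double covers are excluded by separate
arguments.

We give a short proof that needs no classification of Fano threefolds, no Mori
theory and no algebraic groups. The same argument works in all dimensions from
three on, and does not use irreducibility:

\begin{thm}\label{thm:main}
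Let $X$ be a smooth complex projective variety of dimension $n\geq3$. Let
$D_1,D_2$ be ample effective divisors whose scheme-theoretic intersection $C$ is
reduced and of codimension two. If a vector field $v\neq0$ on $X$ vanishes on
$C$, then $X$ is isomorphic to $\PP^n$ or to the smooth quadric $Q_n$.
\end{thm}

The example on $\PP^2\times\PP^1$ given in \cite[\S1]{Eckl} to justify the
irreducibility hypothesis does not contradict this, because its curve $C$ is not
reduced (see Section~\ref{sec:ex}).

The first half of the proof follows Eckl's plan: make $D_1$ invariant under $v$,
recognize it as a cone by Wahl's method, and compute $\Pic X$ by the Lefschetz
theorem. Here Kodaira vanishing and linear algebra replace his group actions,
and all steps are proved below. The second half is new. We differentiate the
equation of the cone along $v$ at its vertex. The resulting identity
\eqref{eq:key} shows that $X$ has index at least $n$, so that the theorem of
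Kobayashi and Ochiai applies. For cubics and quartics, the value of this
identity at the vertex is the eigenvalue relation found in \cite[\S5.2]{Eckl}.

\subsubsection*{Notation}
We work over $\CC$. A vector field on a scheme $Y$ is a derivation of $\cO_Y$,
and $L^m$ stands for $L^{\otimes m}$. We use four classical results. In the
first three, $X$ is a smooth projective variety of dimension $n$ and $L$ is an
ample line bundle on $X$.
\begin{itemize}
\item[(K)] \emph{Kodaira} \cite[4.2.1]{Laz}: $H^i(X,L^{-1})=0$ for $i<n$.
\item[(L)] \emph{Lefschetz} \cite[3.1.17]{Laz}: for any $D\in|L|$, the map
$H^i(X,\ZZ)\to H^i(D,\ZZ)$ is bijective for $i\leq n-2$ and injective for
$i=n-1$.
\item[(KO)] \emph{Kobayashi--Ochiai} \cite{KO}: if $\omega_X\cong L^{-r}$ with
$r\geq n$, then $X\cong\PP^n$ or $X\cong Q_n$. If $r>n$, then $X\cong\PP^n$.
\item[(A)] \emph{Weighted adjunction} (graded duality, see \cite{GW}): let $L$
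be ample on a projective scheme $Y$ of positive dimension, and let
$R=\bigoplus_{m\geq0}H^0(Y,L^m)$. If $R$ is a polynomial ring in variables whose
weights add up to $w$, then $\omega_Y\cong L^{-w}$. If $R$ is the quotient of
such a ring by one nonzero relation of weight $e$, then $\omega_Y\cong L^{e-w}$.
\end{itemize}

\section{Wahl's cones}

Let $v$ be a vector field on $Y$. A \emph{lift} of $v$ to a line bundle $M$ is a
$\CC$-linear sheaf map $\delta\colon M\to M$ with
$\delta(g\sigma)=v(g)\sigma+g\,\delta\sigma$ for local functions $g$ and local
sections $\sigma$. It extends to the powers of $M$ by the Leibniz rule. Lifts
are obtained by the usual cocycle construction.

\begin{lem}\label{lem:lift}
Let $\cJ\subset\cO_Y$ be an ideal sheaf with $v(\cO_Y)\subset\cJ$ and
$H^1(Y,\cJ)=0$. Then $v$ has a lift $\delta$ to every line bundle $M$ such that
$\delta(M)\subset\cJ M$.
\end{lem}

\begin{proof}
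Choose generators $\sigma_i$ of $M$ on an affine cover, with
$\sigma_i=g_{ij}\sigma_j$. The functions $v(g_{ij})/g_{ij}$ form a cocycle in
$\cJ$, so they equal $h_i-h_j$ for local sections $h_i$ of $\cJ$. The maps
$\delta(g\sigma_i)=(v(g)+gh_i)\sigma_i$ agree on overlaps.
\end{proof}

The decomposition $R=A[t]$ in the next lemma is due to Wahl \cite{Wahl} for
normal varieties; the non-normal case appears in \cite[\S2]{Eckl}. We prove it
directly, by exponentiating a locally nilpotent derivation in the standard way.

\begin{lem}\label{lem:cone}
Let $Y$ be a connected reduced projective scheme, $L$ an ample line bundle, and
$s\in H^0(Y,L)$ a section which is nowhere a zero divisor. Suppose that a vector
field $v\neq0$ has a lift $\delta$ to $L$ with $\delta(L)\subset s\,\cO_Y$. Put
$R=\bigoplus_{m\geq0}H^0(Y,L^m)$ and $A=\ker(\delta\colon R\to R)$. Then:
\begin{itemize}
\item[(i)] There is a morphism $\varphi\colon\PP^1\to Y$ with
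$\deg\varphi^*L=1$.
\item[(ii)] There is $t\in R_1$ with $\delta t=s$, and $R$ is the polynomial
ring $A[t]$.
\end{itemize}
\end{lem}

\begin{proof}
We have $R_0=\CC$, and $\delta(L^m)\subset sL^{m-1}$ for $m\geq1$. Hence
$\partial=s^{-1}\delta$ is a derivation of $R$ of degree $-1$. Choose a point
$y$ at which $v$ does not vanish, and identify the fibre $L_y$ with $\CC$. Then
\[
F\longmapsto F_y(\lambda)=\sum_{k\geq0}(\partial^kF)(y)\,\frac{\lambda^k}{k!}
\]
is a ring homomorphism $R\to\CC[\lambda]$, and $\deg F_y\leq m$ for $F\in R_m$.

Fix $m\geq1$ with $L^m$ very ample. The polynomials $F_y$, $F\in R_m$, satisfy
the equations of $Y$ in the embedding by $L^m$, and do not all vanish at $0$. So
they define a morphism $\varphi\colon\PP^1\to Y$. It is not constant, since
$s(y)\,(F_y/G_y)'(0)=v(F/G)(y)\neq0$ for suitable $F,G\in R_m$ with $G(y)\neq0$.
As $L$ is ample,
\[
m\leq m\deg\varphi^*L\leq\max_{F\in R_m}\deg F_y\leq m .
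\]
This proves (i), and shows that the constant $\partial^mF$ is nonzero for some
$F\in R_m$. Then $t=\partial^{m-1}F/\partial^mF$ satisfies $\partial t=1$.

For any $G\in R$, if $\partial G=\sum b_jt^j$ with $b_j\in A$, then
$G-\sum b_jt^{j+1}/(j+1)\in A$. Induction on the degree gives $R=A[t]$. Applying
$\partial$ to a polynomial relation of least degree shows that $t$ satisfies
none over $A$.
\end{proof}

Thus $Y=\Proj A[t]$ is a cone with base $B=\{t=0\}=\Proj A$. We identify
$Y\setminus B$ with $\Spec A$ by regarding $a\in A_k$ as the function $a/t^k$.
The vertex $P\in\Spec A$ is the point defined by $A_+$, and projection from $P$
makes $Y\setminus\{P\}$ the total space of $L|_B$. Since $\delta a=0$ and
$\delta t=s$, on $\Spec A$ we have
\begin{equation}\label{eq:euler}
v=-\beta E,\qquad \delta t=\beta t,\qquad\text{where }\beta=s/t .
\end{equation}
Here $E$ is the Euler vector field, $E(a)=ka$ for $a\in A_k$.

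Homogeneous elements giving a basis of $A_+/A_+^2$ generate $A$, and their
number is $\dim T_PY$. In particular $A$ is a polynomial ring if $Y$ is smooth
at $P$. This recovers the theorem of Mori and Sumihiro.

\begin{cor}\label{cor:MS}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and $D$ an ample
effective divisor. If a vector field $v\neq0$ satisfies
$v(\cO_X)\subset\cO_X(-D)$, then $X\cong\PP^n$.
\end{cor}

\begin{proof}
By (K), Lemma~\ref{lem:lift} applies with $\cJ=\cO_X(-D)$. So
Lemma~\ref{lem:cone} applies to $L=\cO_X(D)$, and $R$ is a polynomial ring in
$n+1$ variables. By (A), $\omega_X\cong L^{-w}$ with $w\geq n+1$. Now use (KO).
\end{proof}

\section{Reduction to Picard number 1}

Let $X,D_1,D_2,C,v$ be as in Theorem~\ref{thm:main}. Let $s_i$ be a section of
$L_i=\cO_X(D_i)$ defining $D_i$. If $L_1\cong L_2$, we identify the two bundles.
The ideal sheaf $\cI$ of $C$ has the Koszul resolution
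\[
0\to L_1^{-1}\otimes L_2^{-1}\to L_1^{-1}\oplus L_2^{-1}\to\cI\to0 .
\]
Since $n\geq3$, (K) gives
\begin{equation}\label{eq:koszul}
H^1(X,\cI)=0,\qquad
H^0(X,\cI L_1)=\CC s_1+H^0(X,L_1\otimes L_2^{-1})\,s_2 .
\end{equation}
As $C$ is reduced, $v(\cO_X)\subset\cI$. By Lemma~\ref{lem:lift} we may fix
lifts $\delta$ to $L_1$ and $L_2$ with $\delta(L_i)\subset\cI L_i$, taking the
same lift if $L_1=L_2$.

\begin{lem}\label{lem:normal}
Without changing $C$, we can arrange that $\delta s_1=a_1s_1$ with $a_1\in\CC$,
and that one of the following holds:
\begin{itemize}
\item[(a)] $H^0(X,L_1\otimes L_2^{-1})=0$;
\item[(b)] $L_1=L_2$ and $\delta s_2\in a_2s_2+\CC s_1$, where $a_2\in\CC$ and
$|a_1|\leq|a_2|$.
\end{itemize}
\end{lem}

\begin{proof}
If $L_1\not\cong L_2$, then $L_1\otimes L_2^{-1}$ and its dual cannot both have
nonzero sections. Number the divisors so that (a) holds. Then
$\delta s_1\in\CC s_1$ by \eqref{eq:koszul}.

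If $L_1=L_2$, then $\delta$ preserves $\CC s_1\oplus\CC s_2$ by
\eqref{eq:koszul}. Choose a new basis of this plane whose first vector is an
eigenvector for an eigenvalue of least absolute value.
\end{proof}

Put $D=D_1$, $L=L_2$ and $s=s_2|_D$. The divisor $D$ is connected by (L). It is
also reduced. Indeed, each of its components meets the ample divisor $D_2$, so it
contains a component of $C$. At a general point of the latter $C$ is smooth,
hence so is $D$.

Because $\delta s_1=a_1s_1$, the field $v$ preserves the ideal of $D$. Therefore
$v$ and $\delta$ restrict to $\cO_D$ and $L|_D$, and
$\delta(L|_D)\subset s\,\cO_D$. If $v|_D=0$, then $X\cong\PP^n$ by
Corollary~\ref{cor:MS}. \emph{Assume from now on that $v|_D\neq0$.} Then
Lemma~\ref{lem:cone} applies to $(D,L|_D,s)$. We use the symbols
$R,A,t,B,P,\beta,E$ for this cone.

\begin{lem}\label{lem:pic}
$\Pic X=\ZZ L$, and case \textup{(b)} of Lemma~\ref{lem:normal} holds.
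\end{lem}

\begin{proof}
Two components of $D$ that meet do so in dimension at least $n-2>0$. Hence
$D\setminus\{P\}$ is connected, and so is $B$. The space $D$ is the one-point
compactification of the total space of $L|_B$, so the Thom isomorphism gives
\[
H^1(D,\ZZ)=0,\qquad H^2(D,\ZZ)\cong H^0(B,\ZZ)=\ZZ .
\]
By Lemma~\ref{lem:cone}(i), $c_1(L|_D)$ generates the second group. By (L),
$H^1(X,\ZZ)=0$ and $H^2(X,\ZZ)=\ZZ\,c_1(L)$. Thus $\Pic X=\ZZ L$.

In particular $L_1\cong L^d$ with $d\geq1$. Then $s_2^{d-1}$ is a nonzero
section of $L_1\otimes L_2^{-1}$, which excludes (a).
\end{proof}

\section{An estimate for the index}

Write $\omega_X\cong L^{-r}$. By (KO), it remains to prove $r\geq n$. Since
$D\in|L|$, we have $\omega_D\cong L^{1-r}|_D$.

If $D$ is smooth at $P$, then $R$ is a polynomial ring in $n$ variables, and (A)
gives $r-1\geq n$. So suppose that $T_PD=T_PX$. Then $A$ has $n$ homogeneous
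generators $x_1,\dots,x_n$, of weights $w_i\geq1$. Being reduced and of pure
dimension $n-1$, it has the form
\[
A=\CC[x_1,\dots,x_n]/(f),
\]
with $f$ homogeneous of some weight $e$. Applying (A) to $R=A[t]$ gives
\begin{equation}\label{eq:index}
r=w_1+\dots+w_n+2-e .
\end{equation}
To bound $e$, we use that $v$ is defined on $X$ and not only on $D$.

\begin{claim}\label{claim:key}
There is $h\in\cO_{D,P}$ with $h(P)=0$ such that, in $\cO_{D,P}$,
\begin{equation}\label{eq:key}
a_1+(e-1+h)\,\beta\ \in\
\Bigl(\frac{\partial f}{\partial x_1},\dots,
\frac{\partial f}{\partial x_n}\Bigr).
\end{equation}
\end{claim}

\begin{proof}
Extend $x_1,\dots,x_n$ and $\beta$ to germs of functions on $X$ at $P$. Since
$T_PD=T_PX$, the $x_i$ are local coordinates on $X$, and in these coordinates
$f$ is a local equation of $D$. Extend $E$ as
$\sum w_ix_i\,\partial/\partial x_i$. By \eqref{eq:euler},
\[
v=-\beta E+fv'
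\]
for a germ $v'$ of a vector field on $X$. As $E(f)=ef$, we get
$v(f)=(v'(f)-e\beta)f$.

Write $s_1=f\sigma$, where $\sigma$ is a local generator of $L$. Dividing
$\delta s_1=a_1s_1$ by $s_1$ gives
\[
a_1=v'(f)-e\beta+\delta\sigma/\sigma .
\]
On $D$ we have $\sigma=ut$ for a unit $u\in\cO_{D,P}$. By \eqref{eq:euler},
$\delta\sigma/\sigma=(1-h)\beta$ on $D$, where $h=E(u)/u$ vanishes at $P$. So
the left side of \eqref{eq:key} equals $v'(f)|_D$, which lies in the ideal on
the right.
\end{proof}

\begin{claim}
$r\geq n$.
\end{claim}

\begin{proof}
Suppose that $r<n$. By \eqref{eq:index},
\[
e\geq w_1+\dots+w_n-n+3\geq w_j+2\qquad\text{for every }j .
\]
Thus $e\geq3$, and every $\partial f/\partial x_j$ has weight at least $2$. Hence
the left side of \eqref{eq:key} is zero in
\[
\cO_{D,P}/A_{\geq2}\,\cO_{D,P}=A/A_{\geq2}=\CC\oplus A_1 .
\]
Write $s=ct+\alpha$ with $c\in\CC$ and $\alpha\in A_1$. Then
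$\delta s=c\,\delta t=cs$, so $c=a_2$ by Lemma~\ref{lem:normal}(b). Therefore
$\beta=a_2+\alpha$, and evaluating \eqref{eq:key} at $P$ yields
\[
a_1+(e-1)\,a_2=0 .
\]
Since $e-1\geq2$ and $|a_1|\leq|a_2|$, this forces $a_1=a_2=0$. Now
$(e-1+h)\alpha$ is zero in $\CC\oplus A_1$. As $e-1+h$ is a unit, $\alpha=0$. So
$s=0$, which means that $D_2$ contains $D_1$. This is impossible, because $C$
has codimension two.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of
Theorem~\ref{thm:Eckl}.

\section{Examples}\label{sec:ex}

\subsection{Projective spaces and quadrics}
Both varieties in Theorem~\ref{thm:main} occur. On $\PP^n$, the field
$x_0\,\partial/\partial x_0$ vanishes on $\{x_0=x_1=0\}$. On the quadric
$x_0x_1+x_2^2+\dots+x_{n+1}^2=0$, so does
$x_0\,\partial/\partial x_0-x_1\,\partial/\partial x_1$. These examples are given
for $n=3$, in a similar form, in \cite[\S5]{Eckl}.

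Reducible curves occur as well. The field
$x_0\,\partial/\partial x_1+x_1\,\partial/\partial x_2$ is tangent to the quadric
threefold $x_1^2-2x_0x_2+x_3x_4=0$. It vanishes on the intersection with
$\{x_0=x_1=0\}$, which is a reduced pair of lines.

\subsection{The product $\PP^2\times\PP^1$}
In coordinates $(x_0:x_1:x_2)$, $(y_0:y_1)$, the example of \cite[\S1]{Eckl} is
\[
D_1=\{x_0y_1=x_1y_0\},\qquad D_2=\{x_0y_0=0\},\qquad
v=x_0\,\partial/\partial x_1 .
\]
The field $v$ vanishes at every point of $C=D_1\cap D_2$. In the chart
$x_1=y_1=1$, however, $C$ has the ideal $(x_0-y_0,\,x_0^2)$ and is a double
line. The example therefore shows that reducedness cannot be dropped from
Theorem~\ref{thm:main} when vanishing is understood pointwise.

\end{document}
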